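\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\bar{k}}
\newcommand{\qb}{\bar{q}}
\newcommand{\FF}{\mathbb{F}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Quadratic forms on Weyl modules via square roots]{Invariant quadratic forms on Weyl modules via square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

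\begin{abstract}
Garibaldi and Nakano determined which Weyl modules of a split reductive group over a field of characteristic 2 have a nonzero invariant quadratic form. Their proof goes through the cohomology of the first Frobenius kernel. This paper proves their theorem in full without cohomology. The invariant form is obtained by taking the square root of one regular function on the group, and the construction is the same for all root systems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} A self-dual irreducible representation of a complex semisimple group is either orthogonal or symplectic, and its highest weight tells which \cite[\S VIII.7.5]{Bou}. In characteristic 2 the question changes. The polar form of a quadratic form is then alternating, and one must decide whether a given invariant alternating form is the polar form of an \emph{invariant} quadratic form. For irreducible modules this has been studied in \cite{Willems}, \cite{SW}, \cite{GW}, and \cite{Korhonen}.

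For the Weyl modules $V(\la)$ of a split reductive group $G$, the question was settled by Garibaldi and Nakano \cite[Theorem 9.5]{GN} (Theorem 9.2.2 in the arXiv version). They showed that $V(\la)$ has a nonzero invariant quadratic form exactly when $\la = -w_0\la$, with the sole exception of the natural module of a symplectic factor. They also described the radical of the form. Their theorem is a basic tool in Korhonen's work on irreducible modules \cite[Proposition 2.2]{Korhonen}.

The proof in \cite{GN} is the only earlier one we know. It first reduces to simple groups, using quadratic forms on tensor products. It then places the obstruction in $\mathrm{H}^1(G, V(\la)^{*[1]})$, as in \cite[Satz 2.5]{Willems}, and shows that this group vanishes. The vanishing uses the Lyndon--Hochschild--Serre spectral sequence, the acyclicity of modules with a good filtration, and a computation of the first cohomology of the Frobenius kernel.

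\subsection{} This paper gives a direct proof of the whole statement, which appears below as Theorem \ref{orth}. The idea is as follows. Work over an algebraically closed field, let $b$ be the invariant alternating form on $V(\la)$, and let $v$ be a lowest weight vector. Choose \emph{any} quadratic form $q_0$ with polar form $b$. Unless $2\la$ is a root, a comparison of weights shows that the function $g \mapsto q_0(gv)$ has zero differential, so it is a square. By the definition of the Weyl module, its square root is $g \mapsto \ell(gv)$ for a linear form $\ell$. Then
\[
q = q_0 + \ell^2
\]
vanishes on the orbit of $v$, and this forces it to be invariant.

That argument, Proposition \ref{exist}, replaces both the reduction to simple groups and all of the cohomology. It needs neither Kempf's vanishing theorem nor a lift to characteristic zero. Dynkin diagrams appear only afterwards, to identify the case in which $2\la$ is a root.

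\subsection{} The square root construction is the contribution of this paper. The steps surrounding it are known, and we include their proofs for completeness. Uniqueness of the quadratic form and the radical of its polar form are treated in \cite[\S6]{G}, along with the case $G = \SL_2$. The argument that $b$ is alternating is Fong's \cite{Fong}. Proving invariance by showing that a form vanishes on the orbit of an extreme weight vector is a device used in \cite[\S8]{GN} for the fundamental modules of $\Sp_{2n}$, where the vanishing is checked by calculation. The use of $\FF_2$ to handle imperfect fields, at the end of the proof of Theorem \ref{orth}, also comes from \cite{GN}.

\section{Background: Weyl modules and functions on the group}

\subsection{Notation} Throughout, $k$ is a field of characteristic 2 with algebraic closure $\kb$, and $G$ is a split connected reductive group over $k$. Invariance always refers to the algebraic group $G$. Our conventions are those of \cite{Jantzen}.
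\begin{itemize}
\item $T$: a split maximal torus, with character group $X(T)$ and roots $\Phi$.
\item $B$: the Borel subgroup for the negative roots. Characters of $T$ are also viewed as characters of $B$.
\item $U^+$: the unipotent radical of the opposite Borel subgroup.
\item $X(T)_+$: the dominant characters.
\item $w_0$: the longest element of the Weyl group.
\item $H^0(\nu)$, for $\nu \in X(T)_+$: the finite-dimensional module of all $h \in k[G]$ such that $h(gx) = \nu(x)^{-1}h(g)$ for $g \in G(\kb)$ and $x \in B(\kb)$. The action is $(gh)(g') = h(g^{-1}g')$.
\item $V(\la) := H^0(-w_0\la)^*$: the Weyl module.
\item $L(\la)$: the irreducible module of highest weight $\la$.
\item $\Bil M$, $\Quad M$: the spaces of bilinear and of quadratic forms on $M$.
\end{itemize}
A $G$-module $M$ is \emph{orthogonal} if $(\Quad M)^G \ne 0$. The \emph{polar form} and the \emph{radical} of a quadratic form $q$ are
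\[
b_q(y,z) := q(y+z) - q(y) - q(z), \qquad \rad q := \{ y \in \rad b_q \mid q(y) = 0 \},
\]
where $\rad b$ is the kernel of $y \mapsto b(y,-)$.

\subsection{Change of field} \label{field} The group $G$, with $T$ and $B$, comes by extension of scalars from a split group over $\FF_2$. Forming $H^0(\nu)$, and hence $V(\la)$, commutes with field extension, as does taking $G$-fixed points \cite[I.2.10, I.3.5, II.1]{Jantzen}. Since $G$ is smooth, invariance of a form or of a subspace can be tested over $\kb$ using $G(\kb)$. When $k = \kb$ we identify groups with their groups of $k$-points.

\subsection{Highest weights} \label{hw} We use the following basic facts, for $\la, \nu \in X(T)_+$, from \cite[II.2.2--2.4, II.2.13, II.2.14]{Jantzen}.
\begin{itemize}
\item $V(\la)$ has a unique maximal submodule $\rad V(\la)$. The quotient is $L(\la)$, which is also a submodule of $H^0(\la)$.
\item For every $G$-module $M$, the space $\Hom_G(V(\la), M)$ is isomorphic to the $\la$-weight space of $M^{U^+}$.
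\item $H^0(\nu)^{U^+}$ is a line of weight $\nu$.
\end{itemize}
Thus $\Hom_G(V(\la), H^0(\nu))$ is zero if $\nu \ne \la$, and is spanned by the composite $V(\la) \to L(\la) \to H^0(\la)$ if $\nu = \la$.

\subsection{Square roots} The next lemma is classical and holds for every smooth variety (cf.~\cite[Theorem 7.2]{Katz}). For $G$ it has a short proof.

\begin{lemma} \label{square}
Suppose $k = \kb$. If $f \in k[G]$ and $df = 0$, then $f = h^2$ for some $h \in k[G]$.
\end{lemma}

\begin{proof}
The big cell $U^+B$ is open in $G$ and isomorphic to an open subset of affine space \cite[II.1.9]{Jantzen}, so $k(G) = k(t_1, \ldots, t_d)$ with the $t_i$ algebraically independent. Write $f = P/Q^2$ for polynomials $P$ and $Q$. Then $dP = Q^2\,df = 0$, so all exponents occurring in $P$ are even and $P$ is a square. Hence $f = h^2$ with $h \in k(G)$. As $G$ is smooth, $k[G]$ is integrally closed, and so it contains $h$.
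\end{proof}

\section{Forms and the Lowest Weight Orbit}

From now on $\la \in X(T)_+$ is nonzero, $V := V(\la)$, and $\mu := w_0\la$.

\subsection{The orbit} The elements of $V$ are linear functionals on $H^0(-\mu) \subseteq k[G]$. Let $v \in V$ be evaluation at the identity element.

\begin{lemma} \label{orbit}
Suppose $k = \kb$.
\begin{enumerate}
\item \label{orbit.span} The orbit $Gv$ spans $V$, and $xv = \mu(x)v$ for all $x \in B$.
\item \label{orbit.lin} If $h \in k[G]$ satisfies $h(gx) = \mu(x)h(g)$ for all $g \in G$ and $x \in B$, then there is a linear form $\ell$ on $V$ with $h(g) = \ell(gv)$ for all $g \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h \in H^0(-\mu)$ we have $(gv)(h) = v(g^{-1}h) = h(g)$. So only $h = 0$ is annihilated by $Gv$, and $(xv)(h) = h(x) = \mu(x)v(h)$. This gives \eqref{orbit.span}. The hypothesis in \eqref{orbit.lin} says that $h \in H^0(-\mu)$, so we can take $\ell(y) := y(h)$.
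\end{proof}

\subsection{Quadratic forms} The orbit gives a test for invariance.

\begin{lemma} \label{test}
\leavevmode
\begin{enumerate}
\item \label{test.inv} Suppose $k = \kb$. A quadratic form $q$ on $V$ is invariant if and only if $b_q$ is invariant and $q$ vanishes on $Gv$.
\item \label{test.inj} For every $k$, the map $q \mapsto b_q$ is injective on $(\Quad V)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Section \ref{field} we may assume $k = \kb$ in both parts. If $q$ is invariant, then so is $b_q$, and $q(v) = q(tv) = \mu(t)^2 q(v)$ for all $t \in T$. Since $2\mu \ne 0$, we get $q(v) = 0$, so $q$ vanishes on $Gv$.

A quadratic form is determined by its polar form and its values on a spanning set, such as $Gv$. This proves \eqref{test.inj}. It also finishes \eqref{test.inv}: if $b_q$ is invariant and $q$ vanishes on $Gv$, then for each $g \in G$ the forms $q$ and $q \circ g$ have the same polar form and agree on $Gv$.
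\end{proof}

\subsection{Bilinear forms} Next we find the possible polar forms.

\begin{lemma} \label{bil}
If $\la \ne -w_0\la$, then $(\Bil V)^G = 0$. If $\la = -w_0\la$, then $(\Bil V)^G$ is spanned by a nonzero alternating form $b$ with $\rad b = \rad V$.
\end{lemma}

\begin{proof}
We have $(\Bil V)^G = \Hom_G(V(\la), H^0(-w_0\la))$, so Section \ref{hw} gives everything except that $b$ is alternating. The transpose of $b$ is $cb$ for a scalar $c$ with $c^2 = 1$. Hence $c = 1$ and $b$ is symmetric. The invariant quadratic form $y \mapsto b(y,y)$ therefore has polar form $2b = 0$, and it vanishes by Lemma \ref{test}\eqref{test.inj}.
\end{proof}

\section{When does $V(\la)$ have an invariant quadratic form?}

\subsection{The construction} The following proposition is the main step of the proof.

\begin{prop} \label{exist}
Suppose that $\la = -w_0\la$ is nonzero and that $2\la$ is not a root. Then $V(\la)$ is orthogonal.
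\end{prop}

\begin{proof}
By Section \ref{field} we may assume $k = \kb$. Let $b$ be as in Lemma \ref{bil}. The vector $v$ has weight $\mu = -\la$, so it is orthogonal under $b$ to every weight space except that of weight $\la$. The weights of $\Lie(G)v$ have the form $-\la + \alpha$ with $\alpha \in \Phi \cup \{0\}$, and by hypothesis none of these is $\la$. Therefore
\begin{equation} \label{isotropic}
b(v, Xv) = 0 \quad \text{for all $X \in \Lie(G)$.}
\end{equation}

Since $b$ is alternating, it is the polar form of some quadratic form $q_0$. For instance, pick a basis $(e_i)$ of $V$ and put $q_0(\sum c_i e_i) := \sum_{i<j} c_i c_j b(e_i, e_j)$. Define $f \in k[G]$ by $f(g) := q_0(gv)$. Every tangent vector at $g \in G$ can be written as $g(1 + \eps X)$, with $X \in \Lie(G)$ and $\eps^2 = 0$. By the invariance of $b$ and \eqref{isotropic},
\[
f(g(1 + \eps X)) = q_0(gv + \eps\, gXv) = f(g) + \eps\, b(gv, gXv) = f(g).
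\]
So $df = 0$, and Lemma \ref{square} gives $h \in k[G]$ with $f = h^2$.

For $g \in G$ and $x \in B$ we have
\[
h(gx)^2 = q_0(\mu(x)\, gv) = \mu(x)^2 h(g)^2.
\]
Square roots in $k$ are unique, so $h(gx) = \mu(x)h(g)$. By Lemma \ref{orbit}\eqref{orbit.lin}, $h(g) = \ell(gv)$ for a linear form $\ell$. The quadratic form $q := q_0 + \ell^2$ has polar form $b \ne 0$, and $q(gv) = f(g) + h(g)^2 = 0$ for all $g$. By Lemma \ref{test}\eqref{test.inv}, $q$ is invariant.
\end{proof}

\subsection{} It remains to see what happens when $2\la$ is a root. Fix a central isogeny $T_0 \times G_1 \times \cdots \times G_m \to G$, where $T_0$ is a split torus and the $G_i$ are split, simple, and simply connected. Pulling back is injective on $X(T)$, and it identifies $\Phi$ with the union of the root systems of the $G_i$.

\begin{example} \label{Sp}
Suppose that some $G_j$ is $\Sp_{2n}$ with $n \ge 1$, that $\la$ pulls back to the first fundamental weight $\omega_1$ on $G_j$, and that it pulls back to zero on all other factors, including $T_0$. Then $\la = -w_0\la$, because $w_0 = -1$ in type $C$. The module $V(\la)$ pulls back to the natural $2n$-dimensional module of $G_j$, with the other factors acting trivially (cf.~\cite[I.3.8, I.6.11, II.2.15--2.17]{Jantzen}). Over $\kb$ the orbit $Gv$ consists of all nonzero vectors, so $V(\la)$ is not orthogonal by Lemma \ref{test}\eqref{test.inv}.
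\end{example}

The next lemma is the familiar description of the roots that are divisible by 2.

\begin{lemma} \label{root}
The pair $(G, \la)$ is as in Example \ref{Sp} if and only if $2\la \in \Phi$.
\end{lemma}

\begin{proof}
In type $C_n$, including $C_1 = A_1$ and $C_2 = B_2$, the unique dominant long root is $2\omega_1$. This gives one direction. Conversely, suppose $2\la$ is a root, say of $G_j$. Character groups of tori are torsion-free, so $\la$ is zero on the other factors. The root $2\la$ is conjugate under the Weyl group to a simple root $\delta$ of $G_j$. Since $\delta \in 2X(T)$, all Cartan integers $\langle \delta, \beta^\vee \rangle$ are even. So every edge at $\delta$ in the Dynkin diagram is a double edge with $\delta$ as its long end. Among connected diagrams, this happens only for the long simple root of $C_n$, $n \ge 1$. Thus $G_j \cong \Sp_{2n}$, and $2\la$, being long and dominant, is $2\omega_1$.
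\end{proof}

\begin{theorem}[Garibaldi--Nakano] \label{orth}
For a split reductive group $G$ over an arbitrary field $k$ of characteristic $2$, each nonzero $\la \in X(T)_+$ falls under precisely one of the following cases:
\begin{enumerate}
\item \label{orth.a} $(\Quad V(\la))^G \ne 0$;
\item \label{orth.b} the pair $(G, \la)$ is as in Example \ref{Sp};
\item \label{orth.c} $\la \ne -w_0\la$.
\end{enumerate}
In case \eqref{orth.a}, the space $(\Quad V(\la))^G$ is a line. A generator $q$ satisfies $\rad b_q = \rad V(\la)$, and there are two possibilities:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item \label{orth.i} $\rad q = \rad V(\la)$, and $q$ descends to a nonzero form $\qb$ that spans $(\Quad L(\la))^G$ and has $\rad b_{\qb} = 0$;
\item \label{orth.ii} $\rad q$ is a $G$-submodule of codimension $1$ in $\rad V(\la)$, and $L(\la)$ is not orthogonal.
\end{enumerate}
\end{theorem}

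\begin{proof}
Case \eqref{orth.c} excludes \eqref{orth.a} by Lemmas \ref{test}\eqref{test.inj} and \ref{bil}, and case \eqref{orth.b} excludes the other two by Example \ref{Sp}. If neither \eqref{orth.b} nor \eqref{orth.c} holds, then Lemma \ref{root} and Proposition \ref{exist} give \eqref{orth.a}.

Assume \eqref{orth.a} and put $R := \rad V$. By Lemmas \ref{test}\eqref{test.inj} and \ref{bil}, $(\Quad V)^G$ is a line $kq$ and $\rad b_q = R$. By Section \ref{field} we may rescale $q$ so that it is defined over $\FF_2$. Then $R = \rad b_q$ has a basis $(r_i)$ defined over $\FF_2$, and the scalars $a_i := q(r_i)$ lie in $\FF_2$. Hence
\[
q\Bigl(\sum c_i r_i\Bigr) = \sum a_i c_i^2 = \Bigl(\sum a_i c_i\Bigr)^2 \quad \text{for all $c_i \in \kb$.}
\]
So $\rad q$ is cut out in $R$ by the linear equation $\sum a_i c_i = 0$, and the same is true over $\kb$. It follows that $\rad q$ has codimension at most 1 in $R$. It is a $G$-submodule because $(\rad q) \otimes \kb = \rad(q \otimes \kb)$ is stable under $G(\kb)$.

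Pulling back identifies the invariant quadratic forms on $L(\la) = V/R$ with the multiples of $q$ whose radical contains $R$. If $\rad q = R$, then $q$ descends to a generator $\qb$ of $(\Quad L(\la))^G$, and $\rad b_{\qb} = (\rad b_q)/R = 0$. This is \eqref{orth.i}. Otherwise no nonzero multiple of $q$ descends, and we have \eqref{orth.ii}.
\end{proof}

\subsection{} We close with a remark and an example, neither of which is needed for the theorem. In both, $k = \kb$.

\begin{remark}
The square root in the proof of Proposition \ref{exist} also distinguishes \eqref{orth.i} from \eqref{orth.ii}. The form $b$ descends to $L(\la)$, so we may choose $q_0$ to be pulled back from $L(\la)$. Then $q$ agrees with $\ell^2$ on $\rad V$. The annihilator of $\rad V$ in $V^* = H^0(\la)$ is the submodule $L(\la)$. Hence $L(\la)$ is orthogonal if and only if the function $g \mapsto \sqrt{q_0(gv)}$, which always lies in $H^0(\la)$, lies in $L(\la)$.
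\end{remark}

\begin{example}
Let $G = \SL_2$ and $\la = n\omega_1$ with $n \ge 1$. In the coordinates $y_0, \ldots, y_n$ on $V(\la)$ used in \cite[\S2]{G}, the invariant bilinear form is $\sum_i \binom{n}{i} y_i z_{n-i}$. The orbit $Gv$ consists of the vectors with $y_i = s^{n-i}t^i$, where $(s,t) \ne (0,0)$. Take
\[
q_0 = \sum_{i < n/2} \binom{n}{i} y_i y_{n-i}, \quad \text{so that} \quad f = N (st)^n \quad \text{with} \quad N := \sum_{i < n/2} \binom{n}{i}.
\]
If $n$ is even, then $\sqrt{f} = N(st)^{n/2}$, and we recover the form $q = q_0 + N y_{n/2}^2$ found in \cite{G} by reduction modulo 2. If $n$ is odd, then $N = 2^{n-1}$. So for odd $n \ge 3$ we have $f = 0$, and $q_0$ is already invariant. For $n = 1$, the one case in which $2\la$ is a root, $f = st$ is not a square.
\end{example}

\begin{thebibliography}{GW95}

\bibitem[Bou05]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras: Chapters 7--9}, Springer, Berlin, 2005.

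\bibitem[Fon74]{Fong}
P.~Fong, \emph{On decomposition numbers of $J_1$ and $R(q)$}, Symposia Mathematica, vol.~XIII, Academic Press, London, 1974, pp.~415--422.

\bibitem[Gar08]{G}
S.~Garibaldi, \emph{Orthogonal representations of twisted forms of $\SL_2$}, Represent. Theory \textbf{12} (2008), 435--446; arXiv:math/0702731.

\bibitem[GN16]{GN}
S.~Garibaldi and D.~K. Nakano, \emph{Bilinear and quadratic forms on rational modules of split reductive groups}, Canad. J. Math. \textbf{68} (2016), 395--421; arXiv:1501.07515.

\bibitem[GW95]{GW}
R.~Gow and W.~Willems, \emph{Methods to decide if simple self-dual modules over fields of characteristic $2$ are of quadratic type}, J. Algebra \textbf{175} (1995), 1067--1081.

\bibitem[Jan03]{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Math. Surveys Monogr., vol.~107, Amer. Math. Soc., Providence, RI, 2003.

\bibitem[Kat70]{Katz}
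N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 175--232.

\bibitem[Kor17]{Korhonen}
M.~Korhonen, \emph{Invariant forms on irreducible modules of simple algebraic groups}, J. Algebra \textbf{480} (2017), 385--422; arXiv:1608.08815.

\bibitem[SW91]{SW}
P.~Sin and W.~Willems, \emph{$G$-invariant quadratic forms}, J. Reine Angew. Math. \textbf{420} (1991), 45--59.

\bibitem[Wil77]{Willems}
W.~Willems, \emph{Metrische $G$-Moduln \"uber K\"orpern der Charakteristik $2$}, Math. Z. \textbf{157} (1977), 131--139.

\end{thebibliography}

\end{document}
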